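# Hiai's variational formula for standard $f$-divergences from one projection and a Riemann sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai's formula expresses the standard $f$-divergence on an arbitrary von Neumann algebra as a supremum over operator-valued step functions. Its known proof rests on a theorem of Kosaki, which exchanges an infimum over the algebra with an integral. We show that this step can be dropped. On each fixed partition the variational problem can be solved exactly, and its value is the divergence of an explicit rational function. The theorem then follows by scalar calculus. The proof covers all operator convex $f$, non-faithful functionals and infinite values, without case distinctions.

## 1. The theorem

### The divergence

Let $M$ be a von Neumann algebra on $\mathcal H$, and let $\sigma=\langle\xi,\cdot\,\xi\rangle$ and $\rho=\langle\zeta,\cdot\,\zeta\rangle$ with $\xi,\zeta\in\mathcal H$. In [Hi], $M$ is in standard form and $\xi,\zeta$ are the representatives in the natural cone of arbitrary $\sigma,\rho\in M_*^+$. We use no special property of that choice.

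Let $p,q\in M$ be the supports of $\sigma,\rho$, that is, the projections onto $\overline{M'\xi}$ and $\overline{M'\zeta}$. Araki's relative modular operator [Ar] is $\Delta=T^*\overline T$, where $T$ is the closable conjugate-linear operator
$$
T(x\xi+u)=px^*\zeta\qquad(x\in M,\ u\perp M\xi).
$$
Let $m$ be the spectral measure of $\Delta$ in the vector $\xi$, restricted to $(0,\infty)$. It has the standard normalization
$$
\int dm=\sigma(q),\qquad \int t\,dm(t)=\rho(p). \tag{1}
$$
For completeness, closability and (1) are verified in the Appendix.

For convex $g:(0,\infty)\to\mathbb R$ put $g'(\infty)=\lim_{t\to\infty}g(t)/t$. We call $g(0^+)$ and $g'(\infty)$ the *boundary values* of $g$. The standard $g$-divergence is
$$
S_g=S_g(\rho\|\sigma)=\int g\,dm+g(0^+)\,\sigma(1-q)+g'(\infty)\,\rho(1-p), \tag{2}
$$
with $\infty\cdot0=0$. It lies in $(-\infty,\infty]$ by (1), since $g$ dominates an affine function.

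### Hiai's functional

Every operator convex $f$ on $(0,\infty)$ has a unique representation ([LR]; see [Hi, (3.1)])
$$
f(t)=a+b(t-1)+c(t-1)^2+\int_{[0,\infty)}\frac{(t-1)^2}{t+s}\,d\mu(s), \tag{3}
$$
where $a,b\in\mathbb R$, $c\ge0$, and $\mu$ is a positive measure with $\int(1+s)^{-1}d\mu<\infty$. The theorem is stated in terms of these data. For $n\in\mathbb N$ put $J_n=[1/n,n]$ and
$$
\mu_n=\mu|_{J_n}+nc\,\delta_n+\mu(\{0\})\,\delta_{1/n},
$$
$$
\alpha_n=a-b+\int\frac{d\mu_n(s)}s,\qquad
\beta_n=b+\int d\mu_n,\qquad
dw_n(s)=\frac{(1+s)^2}{s}\,d\mu_n(s).
$$
The measures $\mu_n$ and $w_n$ are finite. In the notation of [Hi, (3.7), (3.8), (3.10)], we have $\alpha_n=f_n(0^+)$, $\beta_n=f_n'(+\infty)$ and $dw_n=(1+s)\,d\nu_n$. Define
$$
Q_s(x)=\sigma\big((1-x)^*(1-x)\big)+s^{-1}\rho(xx^*)\qquad(x\in M,\ s>0),
$$
$$
B_n[x(\cdot)]=\alpha_n\sigma(1)+\beta_n\rho(1)-\int_{J_n}Q_s(x(s))\,dw_n(s).
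$$

Let $\mathcal P$ be a finite Borel partition of $J_n$. We omit cells of $w_n$-measure zero from all sums. For each remaining cell $I$ let $r_I$ be its *harmonic mean*, and define a rational convex function $f_{n,\mathcal P}$:
$$
\frac1{r_I}=\frac1{w_n(I)}\int_I\frac{dw_n(s)}s,\qquad
f_{n,\mathcal P}(t)=\alpha_n+\beta_nt-\sum_{I\in\mathcal P}w_n(I)\,\frac t{t+r_I}. \tag{4}
$$

**Theorem.** Let $f$ be operator convex on $(0,\infty)$, and let $L$ be any subset of $M$ that is dense in the strong\* operator topology.

**(a)** For every $n$ and $\mathcal P$,
$$
\sup\big\{B_n[x(\cdot)]:\ x(\cdot)\text{ is $L$-valued and constant on each cell of }\mathcal P\big\}
=S_{f_{n,\mathcal P}}(\rho\|\sigma).
$$

**(b)** (Hiai's formula.) With $x(\cdot)$ ranging over the $L$-valued step functions on $(0,\infty)$ with finitely many values,
$$
S_f(\rho\|\sigma)=\sup_{n}\ \sup_{x(\cdot)}\ B_n[x(\cdot)].
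$$

Part (b) is the main theorem of [Hi] (Theorem 3.5), where $L$ is also assumed to be a subspace containing $1$. The steps may be required to be intervals or allowed to be Borel sets; the proof covers both readings.

## 2. Earlier proofs and what is new

Kosaki [Ko], improving on Pusz and Woronowicz [PW], proved the variational formula for operator monotone functions and for the relative entropy. Hiai derives (b) by writing a truncation of $f$ as an affine function minus an operator monotone one, and then quoting [Ko, Theorem 2.2]. The operator-theoretic work lies in that citation.

The simplest complete route I know is this reduction together with Kosaki's argument, whose textbook form is [OP, Lemma 5.9 and Proposition 5.10]. As recounted in [Ho, §3] and [HR, §2.4], the argument has three stages:

1. Compute $\inf_xQ_s(x)$ for each $s$ in terms of the resolvent of $\Delta$.
2. Integrate in $s$, exchanging this integral with the spectral integral.
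3. Move the infimum outside the integral, by constructing an almost optimal operator-valued step function through a measure-theoretic approximation.

A finite-dimensional treatment is in [JOPP], and a related formula for operator perspectives is in [HUW, §9]. Brown, Fawzi and Fawzi [BFF] obtain variational bounds on the relative entropy with finitely many variables, by replacing the measure with a Gauss–Radau quadrature rule.

**The new ingredient is part (a).** Since $Q_s$ is affine in $1/s$, Hiai's own functional, with its measure unchanged, is already a finite quadrature sum on each partition. The optimization therefore splits into finitely many independent problems, and each is solved exactly. This removes stages 2 and 3. We construct no step function and use neither Fubini's theorem nor a selection or regularity argument. What remains is the convergence of explicit scalar functions.

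To my knowledge, (a) and the resulting error bound in Section 4 are new. The other ingredients are known, and we prove them here:

- The lemma below is stage 1, a form of the parallel-sum formula [AT, PW, Ko]. We obtain it by von Neumann's projection onto a graph [vN], which needs no modular conjugation and no argument about cores.
- The truncation $f_n$ and the partial fraction identity (7) are Hiai's.

## 3. The proof

**Lemma.** For every $r>0$,
$$
\inf_{x\in L}Q_r(x)=\int\frac t{t+r}\,dm(t).
$$

*Proof.* The function $Q_r(x)=\|\xi-x\xi\|^2+r^{-1}\|x^*\zeta\|^2$ is strong\* continuous, so we may take $L=M$. Regard $\mathcal H\oplus\mathcal H$ as a real Hilbert space with squared norm $\|v\|^2+r^{-1}\|v'\|^2$. We show that both sides equal the squared distance from $(\xi,0)$ to the graph of $T$, or equivalently to its closure, the graph of $\overline T$.

Since $p\xi=\xi$, the squared distance from $(\xi,0)$ to the point $(x\xi+u,\,px^*\zeta)$ of the graph is $Q_r(xp)+\|u\|^2$. As $Q_r(xp)\le Q_r(x)$, its infimum over $x$ and $u$ is the left side.

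Now put $\eta=r(r+\Delta)^{-1}\xi$. Then $\xi-\eta=r^{-1}T^*\overline T\eta$, so
$$
\operatorname{Re}\langle\xi-\eta,v\rangle-r^{-1}\operatorname{Re}\langle\overline T\eta,\overline Tv\rangle=0
\qquad(v\in D(\overline T)).
$$
Thus $R=(\xi,0)-(\eta,\overline T\eta)$ is orthogonal to the graph of $\overline T$. The squared distance is therefore
$$
\|R\|^2=\big\langle(\xi,0),R\big\rangle=\langle\xi,\xi-\eta\rangle=\int\frac t{t+r}\,dm(t).\qquad\square
$$

**Proof of (a).** Let $x(\cdot)$ take the value $x_I$ on the cell $I$. Because $Q_s(x_I)$ is affine in $1/s$,
$$
\int_{J_n}Q_s(x(s))\,dw_n(s)=\sum_Iw_n(I)\,Q_{r_I}(x_I).
$$
The $x_I$ vary independently over $L$. By the Lemma and then (1), the supremum in (a) is
$$
\alpha_n\sigma(1)+\beta_n\rho(1)-\sum_Iw_n(I)\int\frac t{t+r_I}\,dm(t)
=\int f_{n,\mathcal P}\,dm+\alpha_n\sigma(1-q)+\beta_n\rho(1-p).
$$
This equals $S_{f_{n,\mathcal P}}$, since $f_{n,\mathcal P}$ has boundary values $\alpha_n$ and $\beta_n$. $\square$

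**Proof of (b).** By (a), we must show that $\sup_n\sup_{\mathcal P}S_{f_{n,\mathcal P}}=S_f$. No operators appear from here on.

*The supremum over $\mathcal P$.* The function (4) is a Riemann sum for the convex function
$$
f_n(t)=\alpha_n+\beta_nt-\int_{J_n}\frac t{t+s}\,dw_n(s). \tag{5}
$$
This function also has boundary values $\alpha_n$ and $\beta_n$, because $0\le t/(t+s)\le\min(1,nt)$ for $s\in J_n$. Hence
$$
S_{f_n}-S_{f_{n,\mathcal P}}=\int(f_n-f_{n,\mathcal P})\,dm. \tag{6}
$$
Since $t/(t+s)$ is a concave function of $1/s$, Jensen's inequality on each cell gives $f_n-f_{n,\mathcal P}\ge0$.

The $s$-derivative of $t/(t+s)$ has modulus at most $1/s\le n$. So if the cells are intervals of length at most $\delta$, then $f_n-f_{n,\mathcal P}\le n\delta\,w_n(J_n)$ everywhere. By (6), $\sup_{\mathcal P}S_{f_{n,\mathcal P}}=S_{f_n}$.

*The supremum over $n$.* Integrating the identity
$$
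\frac1s+t-\frac{(1+s)^2}{s}\cdot\frac t{t+s}=\frac{(t-1)^2}{t+s} \tag{7}
$$
against $\mu_n$ turns (5) into
$$
f_n(t)=a+b(t-1)+(t-1)^2\left[\frac{cn}{t+n}+\frac{\mu(\{0\})}{t+1/n}+\int_{J_n}\frac{d\mu(s)}{t+s}\right].
$$
Thus $f_n(1)=a$, and comparison with (3) gives $a+b(t-1)\le f_n(t)\uparrow f(t)$. By monotone convergence, $\int f_n\,dm\uparrow\int f\,dm$.

The boundary values of $f_n$ also increase to those of $f$. Indeed, suprema commute, and every convex $g$ with $g(1)=a$ satisfies
$$
g(0^+)=a+\sup_{0<t<1}\frac{g(t)-a}{1-t},\qquad g'(\infty)=\sup_{t>1}\frac{g(t)-a}{t-1}.
$$
Each of the three terms of (2) for $f_n$ therefore increases to the corresponding term for $f$, whether finite or infinite. Hence $S_{f_n}\uparrow S_f$. $\square$

Joint lower semicontinuity, joint convexity, monotonicity under unital normal Schwarz maps and martingale convergence are read off from (b) exactly as in [Hi, Theorem 4.1].

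## 4. A by-product: how many steps are needed

This section is not used in the proof above. Because (a) is exact, it gives a partition and an error bound that work for all algebras and all pairs of states at once.

**Corollary.** Let $\mathcal P_N$ divide $J_n$ into $N$ intervals whose endpoints have ratio $\lambda=n^{2/N}$. Restricting $x(\cdot)$ to be constant on the cells of $\mathcal P_N$ lowers $\sup_{x(\cdot)}B_n[x(\cdot)]$ by at most
$$
\frac{(\lambda-1)^2}{27}\,w_n(J_n)\,\sigma(1).
$$
For fixed $f$ and $n$ this is $O(N^{-2})\,\sigma(1)$.

*Proof.* The loss is given by (6). On a cell $I$, the variable $y=1/s$ lies in some interval $[y_0,\lambda y_0]$. Under the probability measure $w_n|_I/w_n(I)$ it has mean $1/r_I$ and variance at most $(\lambda-1)^2y_0^2/4$.

On that interval, $\varphi(y)=ty/(1+ty)=t/(t+s)$ satisfies
$$
|\varphi''(y)|=\frac2{y^2}\cdot\frac{(ty)^2}{(1+ty)^3}\le\frac8{27y_0^2}.
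$$
Taylor's formula at the mean bounds the gap in Jensen's inequality by $(\lambda-1)^2/27$. Summing over the cells gives $f_n-f_{n,\mathcal P_N}\le(\lambda-1)^2w_n(J_n)/27$. Finally, $m$ has mass at most $\sigma(1)$. $\square$

## Appendix: closability of $T$ and the normalization (1)

These standard facts [Ar] underlie the definition of $S_g$. Let $e$ be the projection onto $\overline{M\xi}$. For $v=x\xi+u$ and $x'\in M'$,
$$
\langle Tv,x'\xi\rangle=\langle x^*\zeta,x'\xi\rangle=\langle x'^*\zeta,x\xi\rangle=\langle x'^*\zeta,ev\rangle .
$$
Since $T$ takes values in $p\mathcal H=\overline{M'\xi}$, this shows that $T$ is well defined and closable. The equality of the outer terms persists for $\overline T$.

If $\overline Tv=0$, that equality gives $ev\perp\overline{M'\zeta}=q\mathcal H$, so $\langle q\xi,v\rangle=\langle q\xi,ev\rangle=0$. On the other hand, $T((1-q)\xi)=p(1-q)\zeta=0$. Hence $q\xi$ is the component of $\xi$ orthogonal to $\ker\overline T=\ker\Delta$, and
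$$
\int dm=\|q\xi\|^2=\sigma(q).
$$
Finally,
$$
\int t\,dm(t)=\|\Delta^{1/2}\xi\|^2=\|T\xi\|^2=\|p\zeta\|^2=\rho(p).
$$
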